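\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\dR}{{\mathbb R}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calE}{{\cal E}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\begin{document}

\title{Partitioning Monovex Balls is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pure simplicial complex is \emph{partitionable} if its faces can be split into Boolean intervals, one for each facet.
Woodroofe showed that recognizing partitionable complexes is NP-complete, and asked whether this is still so for Cohen--Macaulay complexes.
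We answer in the affirmative: the problem is NP-complete even for constructible PL balls that lie in the boundary of a cross-polytope.
Each of our balls consists of the orthants that meet a monovex set.
\end{abstract}

\section{Introduction}

A pure simplicial complex is \emph{partitionable} if its set of faces is a disjoint union of intervals $[R,F]=\{\sigma \colon R\subseteq\sigma\subseteq F\}$, one for each facet $F$.
Stanley conjectured that all Cohen--Macaulay complexes have this property.
The conjecture was refuted by Duval, Goeckner, Klivans, and Martin (2016), and for balanced complexes by Juhnke-Kubitzke and Venturello (2019).
One may still hope for an efficient test that tells which Cohen--Macaulay complexes are partitionable.

Partitionability is in NP (Noble, 1996).
Woodroofe (2026) proved that it is NP-complete for general complexes, and asked in his Question 6.1 whether it is NP-complete for Cohen--Macaulay complexes.
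He remarks that negative instances of this kind seem hard to construct.
The stronger property of shellability is known to be hard already for balls (Pat\'ak and Tancer, 2023).

We answer Woodroofe's question by showing that partitionability is NP-complete for balls, which form a small subclass of the Cohen--Macaulay complexes.
Our tool is the class of monovex sets of Buhovsky, Solan, and Solan (2016).
They observed that a path that is monotone in each coordinate can do the work of a line segment: it never exits the box spanned by its endpoints, and so one can argue one coordinate at a time.
They deduced that closed monovex sets are contractible.
The same idea shows that the orthants that meet a monovex set form a ball or a sphere.
Unlike convex sets, monovex sets can be glued to each other quite freely, and this leaves enough room to encode a Boolean formula.

\section{Definitions and Main Results}

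Let $U$ be a finite set of coordinates.

\begin{definition}
A path in $\dR^U$ is \emph{monotone} if each of its coordinates is a nondecreasing or a nonincreasing function.
A set $A\subseteq\dR^U$ is \emph{monovex} if any two of its points are joined by a continuous monotone path in $A$.
\end{definition}

A \emph{sample} is a map $s$ from a subset $\dom(s)\subseteq U$ to $\{-1,1\}$.
We identify it with its graph, so that the samples are the faces of the boundary of the cross-polytope in $\dR^U$.
Put
\[ O(s):=\{y\in\dR^U \colon s(e)y_e\geq 0 \hbox{ for all } e\in\dom(s)\}. \]

\begin{definition}
A \emph{class} is a nonempty set $C\subseteq\{-1,1\}^U$.
The complex $\Delta(C)$ consists of all restrictions of members of $C$.
The class of a nonempty set $A\subseteq\dR^U$ is
\[ C(A):=\{c\in\{-1,1\}^U \colon O(c)\cap A\neq\emptyset\}. \]
\end{definition}

We abbreviate $\Delta(C(A))$ to $\Delta(A)$.
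Its faces are the samples $s$ for which $O(s)$ meets $A$.
It is pure of dimension $|U|-1$, and it is balanced, since every facet has one vertex for each coordinate.
The classes of monovex sets are the lopsided, or ample, sets (Lawrence, 1983; Bandelt, Chepoi, Dress, and Koolen, 2026).

\begin{example}
If $A=\{(1,1),(-1,-1)\}$, then $\Delta(A)$ consists of two disjoint edges, and is neither Cohen--Macaulay nor partitionable.
If we join the two points by a segment, then $\Delta(A)$ is a $4$-cycle.
If we join them by two segments that meet at $(1,-1)$, then it is a path with three edges.
\end{example}

\begin{example}
Let $A'\subseteq A$ and $B'\subseteq B$ be monovex sets.
Then $(A\times B')\cup(A'\times B)$ is monovex: to go from $A\times B'$ to $A'\times B$, move the first factor and then the second.
This union is typically not convex, even when the four sets are.
\end{example}

We begin with the topology of $\Delta(A)$.
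Related statements appear in Chalopin, Chepoi, Moran, and Warmuth (2022) and in Fl{\o}ystad, Gabrielsen, and Mafi (2022), and we do not claim that this one is new.

\begin{theorem}
\label{theorem:ball}
If $A\subseteq\dR^U$ is nonempty and monovex, then $\Delta(A)$ is either the whole boundary of the cross-polytope or a constructible%
\footnote{A $d$-dimensional complex is \emph{constructible} if it is a simplex, or the union of two constructible $d$-dimensional complexes whose intersection is constructible and $(d-1)$-dimensional. Such complexes are Cohen--Macaulay. The boundary of a cross-polytope is constructible, and so is a cone over a constructible complex.}
PL ball.
\end{theorem}

\begin{proof}
We use induction on $|U|$, the case $|U|=1$ being clear.
Fix $e\in U$.
Let $A^+$, $A^-$, and $A^0$ be the projections to $\dR^{U\setminus\{e\}}$ of the parts of $A$ in which $y_e\geq 0$, $y_e\leq 0$, and $y_e=0$.
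All three are monovex.
The complex $\Delta(A)$ is the union of a cone over $\Delta(A^+)$ and a cone over $\Delta(A^-)$, where a cone is omitted if the corresponding set is empty.
By induction each cone is a constructible PL ball whose base lies in its boundary.

Suppose that both cones are present.
They meet in $\Delta(A^+)\cap\Delta(A^-)$, and this complex equals $\Delta(A^0)$.
Indeed, if $O(s)\cap A$ contains a point with $y_e\geq0$ and a point with $y_e\leq 0$, then a monotone path between them stays in $O(s)$ and meets $\{y_e=0\}$.
If $\Delta(A^0)$ is the whole boundary of a cross-polytope, then so is $\Delta(A)$.
Otherwise $\Delta(A^0)$ is a constructible PL ball, and the claim follows.%
\footnote{If two PL $d$-balls intersect in a PL $(d-1)$-ball that lies in the boundary of each, then their union is a PL $d$-ball (Rourke and Sanderson, 1972, Chapter 3).}
\end{proof}

When $A$ is compact and convex, $\Delta(A)$ is always partitionable (Lemma \ref{lemma:convex} below).
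Our main result says that for monovex sets the question is as hard as it can be.

\begin{theorem}
\label{theorem:main}
There is a polynomial-time algorithm that, given a 3-CNF formula $\varphi$ of length $N$, lists all faces of a complex $\Delta_\varphi$ with the following properties.
\begin{enumerate}
\item[(1)] $\Delta_\varphi=\Delta(A)$ for a compact monovex set $A$ in a space of dimension $O(\log N)$, and $\Delta_\varphi$ is a balanced constructible PL ball.
\item[(2)] $\Delta_\varphi$ is partitionable if and only if $\varphi$ is satisfiable.
\end{enumerate}
In particular, partitionability is NP-complete for balls, and hence for Cohen--Macaulay complexes.
\end{theorem}

The proof has three main parts.
In Section \ref{section:gadget} we construct one fixed class with sixteen marked members, and study which sets of them can precede the rest in a partition.
These sets do not form a matroid, which allows us to copy a Boolean signal; this use of a failed exchange axiom is familiar from constraint satisfaction (Feder, 2001).
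In Section \ref{section:formula} we encode a formula by a pair of complexes.
In Section \ref{section:amplify} we replace the pair by a single ball.
Passing from a pair to a single complex by the pigeonhole principle is the idea of Duval et al.\ (2016).
Their gluing does not produce manifolds, so we use products, together with an amplification that keeps the size polynomial.

Some questions are left open.
The dimension of our balls grows logarithmically, and our argument gives no hardness result in any fixed dimension.
It also uses the boundary of the ball, and does not apply to spheres.

\section{Proof of Theorem \ref{theorem:main}}

An \emph{interval} is a set $[s,c]=\{s' \colon s\subseteq s'\subseteq c\}$, where $c\in\{-1,1\}^U$ and $s$ is a restriction of $c$.
A set of samples is \emph{tileable} if it is a disjoint union of intervals.
We identify $\Delta(C\times C')$ with $\Delta(C)\times\Delta(C')$.
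A product of tileable sets is tileable.

We record a tiling of $\Delta(C)$ by the map $r \colon C\to 2^U$ for which the intervals are $[c|_{r(c)},c]$, and call $r$ a \emph{partition of $C$}.
Thus, for every $s\in\Delta(C)$ there is exactly one $c\in C$ that extends $s$ and satisfies $r(c)\subseteq\dom(s)$.
We call it the \emph{sink} of $s$.
This point of view comes from unique sink orientations (Szab\'o and Welzl, 2001; Chalopin et al., 2022).

We write $c^e$ for the vector obtained from $c$ by changing the sign of coordinate $e$.
Let $D\subseteq C$ be a class.
A member $d$ of $D$ \emph{leaves} $D$ if $d^e\notin D$ for some $e\in r(d)$.
The class $D$ is \emph{closed} if none of its members leaves it, and it is \emph{closable in $C$} if it is closed under some partition of $C$.
A \emph{slice} of $C$ is the class obtained by fixing the values of some coordinates and then deleting these coordinates.

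\subsection{Partitions}

\begin{lemma}
\label{lemma:basic}
Let $r$ be a partition of $C$.
\begin{enumerate}
\item[(a)] The sink $c$ of $s$ is the sink of every sample in $[s,c]$. If $c$ is the sink of both $s$ and $s'$, then it is the sink of $s\cap s'$.
\item[(b)] Deleting the fixed coordinates from $r(c)$ gives a partition of each slice.
\item[(c)] If $e\in r(c)$, then $c^e\in C$. If $e,e'\in r(c)$ are distinct, then $(c^e)^{e'}\in C$.
\item[(d)] A class $D\subseteq C$ is closed if and only if the sink of every $s\in\Delta(D)$ is in $D$.
\end{enumerate}
Consequently, $D$ is closable in $C$ if and only if both $\Delta(D)$ and $\Delta(C)\setminus\Delta(D)$ are tileable.
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definition.
If $e\in r(c)$, then the sink of $c|_{U\setminus\{e\}}$ is not $c$.
Hence it is $c^e$, and $e\notin r(c^e)$.
Now let $e,e'\in r(c)$, and suppose that $(c^e)^{e'}\notin C$.
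Then neither $r(c^e)$ nor $r(c^{e'})$ meets $\{e,e'\}$, so $c|_{U\setminus\{e,e'\}}$ has two sinks.
This proves (c).

The ``if'' part of (d) follows by applying the hypothesis to $d|_{U\setminus\{e\}}$.
For the converse we use downward induction on $|\dom(s)|$; a member of $D$ is its own sink.
Take $e\notin\dom(s)$, and let $s'$ and $s''$ be the two extensions of $s$ to $e$, with $s'\in\Delta(D)$.
The sink $d$ of $s'$ is in $D$.
If $e\notin r(d)$, then $d$ is the sink of $s$.
Otherwise $d^e\in D$, so $s''\in\Delta(D)$, and the sink of $s''$ is in $D$ as well.
By (a), the sink of $s$ is one of these two sinks.
The last assertion follows from (d).
\end{proof}

\begin{lemma}
\label{lemma:stair}
Let $D\subseteq C$ and $G'\subseteq G$ be classes, and let $X:=(D\times G)\cup(C\times G')$.
\begin{enumerate}
\item[(a)] If $D$ is closable in $C$, and both $G$ and $G'$ have partitions, then $X$ has a partition.
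\item[(b)] In a partition of $X$, no $(d,y)\in D\times G'$ both leaves $D$ in the slice $C\times\{y\}$ and leaves $G'$ in the slice $\{d\}\times G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Delta(X)$ is the disjoint union of $\Delta(D)\times\Delta(G)$ and $(\Delta(C)\setminus\Delta(D))\times\Delta(G')$, which gives (a).
Part (b) follows from Lemma \ref{lemma:basic}(c), since $X$ misses $(C\setminus D)\times(G\setminus G')$.
\end{proof}

Our supply of partitions comes from convex minimization.
The construction is standard in the theory of unique sink orientations (see G\"artner and Schurr, 2006); we need a version for chains.

\begin{lemma}
\label{lemma:convex}
Let $K_0\subseteq K_1\subseteq\dots\subseteq K_m$ be nonempty compact convex subsets of $\dR^U$.
There is a partition of $C(K_m)$ under which every $C(K_j)$ is closed.
\end{lemma}

\begin{proof}
Distances are Euclidean.
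Choose $\delta>0$ smaller than the distance from $K_j$ to every orthant $O(c)$ that misses it, for all $j$.
For $\|b\|\leq1$ put
\[ F(y):=\|y-b\|^2+\sum_{j=0}^m M_j\,\dist(y,K_j)^2. \]
The terms of index at least $j$ vanish on $K_j$.
We can therefore choose $M_0,M_1,\dots,M_m>0$ successively, independently of $b$, so that $F<M_j\delta^2$ on $K_j$.
The function $F$ is continuously differentiable, strictly convex, and coercive.

For $Y\subseteq U$, let $y^Y$ be its minimizer on the subspace where the coordinates in $Y$ vanish.
For $e\in Y$ the point $y^Y$ does not depend on $b_e$, so $\partial_eF(y^Y)=0$ for only one value of $b_e$.
Hence we can fix $b$ such that $\partial_eF(y^Y)\neq0$ whenever $e\in Y$.

For a sample $s$, let $y(s)$ be the minimizer of $F$ on $O(s)$, and let $Y$ be the set of its vanishing coordinates.
Then $y(s)=y^Y$, and since $\partial_eF(y(s))=0$ for $e\notin\dom(s)$, we have $Y\subseteq\dom(s)$.
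Thus exactly one $c\in\{-1,1\}^U$ extends $s$ and satisfies $y(s)\in O(c)$, and for this vector $y(c)=y(s)$.
For every $c$, let $r(c)$ be the set of vanishing coordinates of $y(c)$.
If $c$ extends $s$ and $r(c)\subseteq\dom(s)$, then $y(c)$ is a local minimizer on $O(s)$, so $y(c)=y(s)$.
It follows that $r$ is a partition of $\{-1,1\}^U$, and that the orthant of the sink of $s$ contains $y(s)$.

If $O(s)$ meets $K_j$, then $F(y(s))<M_j\delta^2$, so $\dist(y(s),K_j)<\delta$, and the sink of $s$ is in $C(K_j)$.
Restrict $r$ to $C(K_m)$.
\end{proof}

\subsection{Sixteen Terminals}
\label{section:gadget}

We start from sixteen planes in $\dR^3$, each with a marked point and a height function.
Each plane will give rise to two nearly opposite coordinates.
Perturbing a degenerate arrangement by independent local choices is the idea behind the non-Euclidean oriented matroids of Edmonds, Fukuda, and Mandel (see Bj\"orner et al., 1999, Chapter 10).

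The index set is $P:=\{o\}\cup\Gamma_0\cup\dots\cup\Gamma_4$, where $\Gamma_n:=\{1_n,2_n,3_n\}$.
Write $x=(u,v,w)$ for a point of $\dR^3$, and put
\[ \xi_0:=v,\quad \eta_0:=u-2v-100,\qquad \xi_n:=u-10n,\quad \eta_n:=v-2u+n\quad(1\leq n\leq4). \]
For each $n$, the functions $(\xi_n,\eta_n,w)$ are affine coordinates on $\dR^3$.
For $i\in P$ define affine functions $f_i,h_i$ and a point $\pi_i$ on the plane $\Pi_i:=\{f_i=0\}$ as follows.
\[
\begin{array}{c|c|c|l}
i & f_i & h_i & \pi_i\\ \hline
o & w & 0 & (u,v,w)=(-200,-200,0)\\
1_n & \xi_n-w & \eta_n+1-2w & (\xi_n,\eta_n,w)=(-1,1,-1)\\
2_n & \eta_n & 0 & (\xi_n,\eta_n,w)=(1,0,2)\\
3_n & \xi_n+w-2 & \eta_n+1-2w & (\xi_n,\eta_n,w)=(3,1,-1)
\end{array}
\]
The planes are distinct.
Move each $\pi_i$ slightly within $\Pi_i$ so that it lies on no other plane.
This preserves all strict inequalities that we verify below with the tabulated values.

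Call $I\subseteq P$ \emph{one-sided} if it can be ordered so that, for each $i\in I$, the points $\pi_j$ with $j$ earlier than $i$ lie on the same side of $\Pi_i$.

\begin{lemma}
\label{lemma:order}
The sets $\{o\}\cup\Gamma_0$ and $\{o\}\cup\Gamma_1\cup\dots\cup\Gamma_4$ are one-sided, and so is every set with at most two elements.
\end{lemma}

\begin{proof}
Put $o$ first, then the triples by increasing $n$, each in the order $1_n,3_n,2_n$.
We claim that $f_{1_n}$ and $f_{3_n}$ are negative, and $f_{2_n}$ is positive, at all earlier points.
At $\pi_o$ we have $w=0$, $\xi_n<0$, and $\eta_n>0$.
Within a triple, $f_{3_n}(\pi_{1_n})=-4$ and $f_{2_n}(\pi_{1_n})=f_{2_n}(\pi_{3_n})=1$.
At the points of $\Gamma_m$ with $1\leq m<n$ we have $\xi_n\leq-7$, $-1\leq w\leq2$, and $\eta_n\geq1$.
The last assertion is trivial.
\end{proof}

For $1\leq n\leq4$, let $\Theta_n$ be the graph that consists of the two $4$-cycles $o,1_0,2_0,3_0$ and $o,1_n,2_n,3_n$.
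For an edge $ij$ of $\Theta_n$, we define the \emph{partners} of the ordered pair $(i,j)$.
If $i\neq o$, the only partner is the other neighbor of $i$.
If $i=o$, the partners are the two neighbors of $o$ in the cycle that does not contain $j$.
Thus $k$ is a partner of $(i,j)$ if and only if $j$ is a partner of $(i,k)$.

\begin{lemma}
\label{lemma:partners}
Let $ij$ be an edge of $\Theta_n$, and let $k$ be a partner of $(i,j)$.
If $x\in\Pi_i\cap\Pi_j$ and $h_i(x)\leq h_j(x)$, then $f_k(x)f_k(\pi_i)<0$.
\end{lemma}

\begin{proof}
For $i\neq o$ everything takes place in one cycle, whose subscript we omit.
\[
\begin{array}{c|c|c|c|c}
(i,j) & k & \hbox{conditions on } x & f_k(x) & f_k(\pi_i)\\ \hline
(1,o) & 2 & w=0,\ \xi=0,\ \eta\leq-1 & \eta<0 & 1\\
(3,o) & 2 & w=0,\ \xi=2,\ \eta\leq-1 & \eta<0 & 1\\
(1,2) & o & \eta=0,\ \xi=w,\ w\geq\frac12 & w>0 & -1\\
(3,2) & o & \eta=0,\ \xi=2-w,\ w\geq\frac12 & w>0 & -1\\
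(2,1) & 3 & \eta=0,\ \xi=w,\ w\leq\frac12 & 2w-2<0 & 1\\
(2,3) & 1 & \eta=0,\ \xi=2-w,\ w\leq\frac12 & 2-2w>0 & -1
\end{array}
\]
Let $i=o$ and $j\in\Gamma_m$, so that $w=0$, $\xi_m\in\{0,2\}$, and $\eta_m\geq-1$.
If $m=n$, then $v\geq 2u-n-1\geq18$, so $f_{1_0}(x)$ and $f_{3_0}(x)$ are positive.
If $m=0$, then $u\geq 2v+99\geq99$, so $f_{1_n}(x)$ and $f_{3_n}(x)$ are positive.
All four functions are negative at $\pi_o$.
\end{proof}

We now pass to $\dR^{U}$, where $U$ is the disjoint union of the pairs $\rho_i:=\{i^+,i^-\}$, $i\in P$.
Let $\Omega\subset\dR^3$ be a closed cube that contains every $\pi_i$ in its interior and meets $\Pi_i\cap\Pi_j$ for every edge $ij$ of every $\Theta_n$.
Put $H:=1+\max_i\max_\Omega|h_i|$.
Choose $\mu>0$ and closed balls $N_i\subseteq\Omega$ around the points $\pi_i$ such that $|f_j|\geq\mu$ on $N_i$ for all $j\neq i$.
We will fix $R\geq H$ large, and then $\Lambda$ large in terms of $R$; each of the finitely many requirements below holds for all such choices.
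Define an affine map $g \colon \dR^3\times\dR\to\dR^U$ by
\[ g_{i^\pm}(x,z):=z-h_i(x)\pm\Lambda f_i(x), \]
and put
\[ K_0:=g(\Omega\times\{-R\}),\qquad K:=g(\Omega\times[-R,H]). \]
On $\Omega\times[-R,H]$ we have $|z-h_i(x)|\leq R+H$.

Let $\chi$ apply the function $t\mapsto\max\{-1,\min\{t,1\}\}$ to each coordinate.
Truncations of this kind are also used by Buhovsky et al.\ (2016).
The map $\chi$ preserves signs and sends monotone paths to monotone paths.
Hence
\[ A_\emptyset:=\chi(K_0)\quad\hbox{and}\quad A_*:=\chi(K) \]
are monovex, and have the same classes as $K_0$ and $K$.

For large $\Lambda$, the coordinates of $\chi\circ g$ outside $\rho_i$ are constant on $N_i\times[-R,H]$, and take opposite values $\pm1$ on each pair $\rho_j$.
Let $p_i:=\chi(g(\pi_i,H))$.
This is a sign vector, which we call a \emph{terminal}.
It extends the sample $T_i$ that equals $1$ on $\rho_i$, and it extends no other $T_j$.
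Define the square
\[ S_i:=\{y\in[-1,1]^U \colon y_e=p_i(e)\hbox{ for all } e\notin\rho_i\}, \]
and let $L:=\{(a,b)\in[-1,1]^2 \colon \min\{a,b\}=-1\}$.
The following hold for large $\Lambda$.
\begin{enumerate}
\item[(S1)] $S_i\subseteq A_*$.
Indeed, $(g_{i^+},g_{i^-})=(a,b)$ at a point with $x\in N_i$, $\Lambda f_i(x)=(a-b)/2$, and $z=h_i(x)+(a+b)/2$.
\item[(S2)] If $y\in A_\emptyset$, or if $y\in S_j$ with $j\neq i$, then $y|_{\rho_i}\in L$.
Indeed, $g_{i^+}+g_{i^-}\leq-2$ when $z=-R$.
\item[(S3)] If $y\in S_i$ and $y|_{\rho_i}\in L$, then $y\in A_\emptyset$.
Indeed, as $x$ crosses $N_i$ transversally to $\Pi_i$, with $z=-R$, the truncated pair $(g_{i^+},g_{i^-})$ moves in the arc $L$ from one of its ends to the other.
\end{enumerate}
For $I\subseteq P$ put
\[ A_I:=A_\emptyset\cup\bigcup_{i\in I}S_i,\qquad D_I:=C(A_I),\qquad E:=C(A_*). \]
Then $D_I=D_\emptyset\cup\{p_i \colon i\in I\}\subseteq E$, and $p_i$ is the only member of $D_P$ that extends $T_i$.
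Moreover, $p_i^e\in D_\emptyset$ for $e\in\rho_i$, while $p_i^e\notin D_P$ for $e\notin\rho_i$.
With $J_i:=[T_i,p_i]$ we obtain the disjoint union
\begin{equation}
\label{equ:faces}
\Delta(D_I)=\Delta(D_\emptyset)\cup\bigcup_{i\in I}J_i.
\end{equation}

Call a subset of $E^k$ \emph{admissible} if it is a nonempty union of products, each of whose $k$ factors is $E$ or one of the classes $D_I$.
The next lemma is the reason for working with monovex sets.
It allows us to assemble such products at will, with no further topological verification.

\begin{lemma}
\label{lemma:glue}
Every admissible class is the class of a compact monovex set.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be two of the sets $A_*$ and $A_I$, and let $y\in A$ and $y'\in A'$.
We claim that some monotone path from $y$ to $y'$ consists of a path in $A$ followed by a path in $A'$.
If one of the two sets is $A_*$, take a monotone path in $A_*$, and let the other part be constant.
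Otherwise, choose a piece of $A$, either $A_\emptyset$ or a square, that contains $y$, and a piece of $A'$ that contains $y'$.
If the two pieces coincide, take a monotone path in that piece.

Suppose that they differ.
If the piece of $y$ is $A_\emptyset$, put $\bar y:=y$.
If it is $S_i$, let $\bar y$ be obtained from $y$ by copying the coordinates in $\rho_i$ from $y'$.
By (S2) and (S3), $\bar y\in A_\emptyset\cap S_i$.
Define $\bar y'$ symmetrically.
Go from $y$ to $\bar y$ along a segment, from $\bar y$ to $\bar y'$ along a monotone path in $A_\emptyset$, and from $\bar y'$ to $y'$ along a segment.
Each coordinate changes during at most one of the three stages, so the path is monotone.
This proves the claim.

Given an admissible class, form the corresponding union of products of the sets $A_*$ and $A_I$.
It is compact and has the required class.
To join two of its points, follow the first parts of the above paths in all factors simultaneously, and then the second parts.
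\end{proof}

Call $I\subseteq P$ \emph{feasible} if $D_I$ is closable in $E$.

\begin{proposition}
\label{prop:feasible}
One-sided sets are feasible, and subsets of feasible sets are feasible.
\end{proposition}

\begin{proof}
Let $i_1,\dots,i_m$ be a one-sided ordering of $I$.
For $1\leq j\leq m$, let $K_j$ be the convex hull of $K_0$ and the points $g(\pi_{i_1},H),\dots,g(\pi_{i_j},H)$.
Put $i:=i_j$.
We claim that $p_i$ is the only member of $C(K_j)$ that extends $T_i$.

A point of $K_j\cap O(T_i)$ has the form $g(x,z)$, where
\[ (x,z)=\theta_0(x_0,-R)+\theta_1(x_1,H)+(1-\theta_0-\theta_1)(\pi_i,H) \]
is a convex combination, $x_0\in\Omega$, and $x_1$ is in the convex hull of the earlier points $\pi_{i_1},\dots,\pi_{i_{j-1}}$ (if $j=1$, then $\theta_1=0$).
Since $z-h_i(x)\geq\Lambda|f_i(x)|$, we have $z\geq-H$ and $|f_i(x)|\leq 2H/\Lambda$.
One-sidedness gives $|f_i(x_1)|\geq\mu$.
Therefore
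\[ \theta_0\leq\frac{2H}{R+H},\qquad \mu\theta_1\leq\frac{2H}{\Lambda}+\theta_0\max_\Omega|f_i|. \]
For large $R$ and $\Lambda$ this forces $x\in N_i$, which proves the claim.

Apply Lemma \ref{lemma:convex} to $K_0\subseteq\dots\subseteq K_m\subseteq K$.
In the resulting partition of $E$ the class $D_\emptyset$ is closed, and $p_i$ is the sink of $T_i$ for every $i\in I$.
Hence $r(p_i)\subseteq\rho_i$, and no member of $D_I$ leaves $D_I$.

In particular, $\Delta(D_\emptyset)$ is tileable.
The second assertion now follows from (\ref{equ:faces}) and the last part of Lemma \ref{lemma:basic}.
\end{proof}

\begin{proposition}
\label{prop:infeasible}
For $1\leq n\leq4$, the set $I:=\{o\}\cup\Gamma_0\cup\Gamma_n$ is not feasible.
\end{proposition}

\begin{proof}
Suppose that $D_I$ is closed under a partition $r$ of $E$.
Then $p_i$ is the sink of $T_i$ for every $i\in I$.

\step{1} Definitions.

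For $k\neq i$, let $e_{ik}$ be the coordinate in $\rho_k$ at which $p_i$ equals $-1$.
For an edge $ij$ of $\Theta_n$, extend $T_i$ by giving $e_{ij}$ the value $1$.
This sample is in $\Delta(E)$, as the point $g(x,H)$ with $x\in\Omega\cap\Pi_i\cap\Pi_j$ shows.
Let $q_{ij}$ be its sink.
We say that $i$ \emph{claims} the edge $ij$ if $q_{ij}(e_{ik})=1$ for every partner $k$ of $(i,j)$.

\step{2} If $k$ is a partner of $(i,j)$, then $i$ does not claim both $ij$ and $ik$.

Otherwise, by Lemma \ref{lemma:basic}(a), both $q_{ij}$ and $q_{ik}$ are the sink of the extension of $T_i$ that equals $1$ at $e_{ij}$ and $e_{ik}$.
So they coincide, and by the same lemma they are the sink $p_i$ of $T_i$.
But $p_i(e_{ij})=-1$.

\step{3} Let $c\in E$ be constant on $\rho_i$ and constant on $\rho_j$, and let $g(x,z)\in O(c)$ with $(x,z)\in\Omega\times[-R,H]$.
If $h_i(x)\leq h_j(x)$, then $c(e_{ik})=1$ for every partner $k$ of $(i,j)$.

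The hypothesis gives $|f_i(x)|,|f_j(x)|\leq(R+H)/\Lambda$.
By Lemma \ref{lemma:partners} and the compactness of $\Omega$, there is $\delta>0$, independent of $\Lambda$, such that for large $\Lambda$ the number $f_k(x)$ has absolute value at least $\delta$ and sign opposite to that of $f_k(\pi_i)$.
Thus coordinate $e_{ik}$ of $g(x,z)$ is at least $\Lambda\delta-R-H>0$.

\step{4} Every edge $ij$ is claimed by $i$ or by $j$.

Suppose that neither claims it.
Since $q_{ij}\neq p_i$, we have $e_{ij}\in r(q_{ij})$.
Hence the vector $c$ obtained from $q_{ij}$ by changing the sign at $e_{ij}$ is in $E$.
Assume that $c$ equals $-1$ on both coordinates of $\rho_j$.
A point $g(x,z)\in K\cap O(c)$ then satisfies $h_i(x)\leq z\leq h_j(x)$, and Step 3 shows that $i$ claims the edge, a contradiction.
Therefore $q_{ij}$ extends $T_i\cup T_j$, and is the sink of this sample.
By symmetry, so is $q_{ji}$.

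Take a point $g(x,z)\in K\cap O(q_{ij})$.
One of the inequalities $h_i(x)\leq h_j(x)$ and $h_j(x)\leq h_i(x)$ holds.
Step 3, applied to $q_{ij}=q_{ji}$, shows that $i$ or $j$ claims the edge.

\step{5} Conclusion.

Each of the two cycles has four edges, and by Step 2 its three vertices other than $o$ claim at most one edge each.
By Step 4, the vertex $o$ claims an edge in each cycle.
This contradicts Step 2.
\end{proof}

Step 3 also shows that $E\neq\{-1,1\}^U$: no member of $E$ equals $1$ on $\rho_i$, $-1$ on $\rho_j$, and $-1$ at $e_{ik}$.
The two propositions give the logical gates that we need.

\begin{lemma}
\label{lemma:ports}
There are $Z\subseteq P$ and distinct $\alpha,\beta,\beta'\in P\setminus Z$ such that $Z\cup\{\alpha\}$ and $Z\cup\{\beta,\beta'\}$ are feasible, while $Z\cup\{\alpha,\beta\}$ and $Z\cup\{\alpha,\beta'\}$ are not.
Moreover, there is a minimal infeasible set $Z_0$ that contains $\alpha$, $\beta$, and a third element $\gamma\neq\beta'$.
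\end{lemma}

\begin{proof}
Suppose that no such $Z,\alpha,\beta,\beta'$ exist.
We claim that if $X$ and $Y$ are feasible and $|X|<|Y|$, then $X\cup\{y\}$ is feasible for some $y\in Y\setminus X$.
We use induction on $|X\setminus Y|$; the case $X\subseteq Y$ is clear.
Take $\alpha\in X\setminus Y$, and put $Z:=X\setminus\{\alpha\}$.
Two applications of the induction hypothesis give distinct $\beta,\beta'\in Y\setminus X$ for which $Z\cup\{\beta,\beta'\}$ is feasible.
By assumption, one of $X\cup\{\beta\}$ and $X\cup\{\beta'\}$ is feasible.

Start from $X=\{o\}\cup\Gamma_0$, and apply the claim nine times with $Y=\{o\}\cup\Gamma_1\cup\dots\cup\Gamma_4$.
We get a feasible set that contains $\{o\}\cup\Gamma_0$ and all but three elements of $\Gamma_1\cup\dots\cup\Gamma_4$.
It contains some $\Gamma_n$ with $n\geq1$, contrary to Proposition \ref{prop:infeasible}.

Let $Z_0$ be a minimal infeasible subset of $Z\cup\{\alpha,\beta\}$.
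It must contain both $\alpha$ and $\beta$.
It has a third element, because sets of size two are feasible.
\end{proof}

All of these objects are fixed once and for all, and do not depend on the formula.

\subsection{Encoding a Formula by a Pair}
\label{section:formula}

\begin{proposition}
\label{prop:pair}
Given a 3-CNF formula $\varphi$ of length $N$, one can construct in polynomial time admissible classes $\calD\subseteq\calE\subseteq E^k$, with $k=O(\log N)$, such that $\calD$ is closable in $\calE$ if and only if $\varphi$ is satisfiable.
\end{proposition}

\begin{proof}
As in Tovey (1984), replace the occurrences of each variable by new variables that are joined by a cycle of implications, and negate some variables.
We may then assume that every variable occurs once negatively and twice positively, and that every clause has one, two, or three literals.

We identify the grid $P^k$ with the set of $k$-tuples of terminals.
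A \emph{line} is a subset of $P^k$ obtained by fixing all entries but one.
Its points are named by the value of the free entry.
We will select some lines, and give each of them a set of \emph{ports} and a disjoint set of \emph{blocked} points.

\step{1} The three kinds of lines.

\begin{itemize}
\item A \emph{variable line} has the ports $\alpha,\beta,\beta'$, and $Z$ is blocked.
The port $\alpha$ is assigned to the negative occurrence, and $\beta,\beta'$ to the positive ones.
\item A \emph{clause line} has one port for each literal, taken from $\{\alpha,\beta,\gamma\}$, and the rest of $Z_0$ is blocked.
\item A \emph{wire} has two ports $\alpha$ and $\delta$, where $\delta\in\{\beta,\beta',\gamma\}$.
The blocked set is $Z$ if $\delta=\beta'$, and $Z_0\setminus\{\alpha,\delta\}$ otherwise.
\end{itemize}
The blocked set of a wire is feasible together with either port, but not together with both.

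\step{2} Routing.

Write a point of $P^k$ as $(i,a)$, where $i\in P$ and $a\in P^{k-1}$ is its \emph{address}.
An address is \emph{binary} if it belongs to $\{\alpha,\beta\}^{k-1}$, which we identify with $\{0,1\}^{k-1}$.
Call the variables and the clauses \emph{nodes}.
Give the nodes $\nu$ distinct binary codes $x_\nu$ of a common length $O(\log N)$.
Give the occurrences distinct binary \emph{tags} of a common length $O(\log N)$, all with the same positive number of ones.
A binary address consists of a code field, a field of three bits, and a tag field.
The address of $\nu$ is $(x_\nu,0,0)$.

Consider an occurrence of a variable $\nu$ in a clause $\nu'$.
Let $\iota$ and $\iota'$ be the unit vectors in $\{0,1\}^3$ that number this occurrence among those at $\nu$ and among those at $\nu'$.
We join the two addresses by a path in the hypercube.
Go from $(x_\nu,0,0)$ to $(x_\nu,\iota,0)$, and raise the bits of the tag one by one.
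Change $(x_\nu,\iota)$ to $(x_{\nu'},\iota')$ along a shortest path.
Then lower the bits of the tag, and clear $\iota'$.
An interior vertex of this path determines the occurrence: by its tag if the tag is complete, and by its first two fields otherwise.
It is not the address of a node.
So the paths are simple and internally disjoint, and each has length at least three.

For each node, select a line of the appropriate kind at its address, with the first entry free.
For an occurrence with path $a_0,\dots,a_M$, with port $i$ at the variable and port $i'$ at the clause, consider the points
\[ (i,a_0),\ (i,a_1),\ (\alpha,a_1),\ (\alpha,a_2),\ \dots,\ (\alpha,a_{M-1}),\ (i',a_{M-1}),\ (i',a_M), \]
with repetitions omitted.
Consecutive points differ in one entry, and are the two ports of a wire.
Select all of these wires; we call them the \emph{chain} of the occurrence.

A point whose address is not binary lies on at most one selected line.
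A point with a binary address lies on at most two, because the paths are internally disjoint and distinct occurrences at a node use distinct ports.
If it lies on two, then it is one of the points displayed above, and it is a port of both.
In particular, a blocked point lies on only one selected line.

\step{3} The classes $\calD$ and $\calE$.

Let $\calE_0$ consist of the members of $E^k$ that have at least one factor in $D_\emptyset$.
Let $\calD$ consist of $\calE_0$ and the blocked points.
Let $\calE$ consist of $\calE_0$, the whole grid, and, for each selected line, all the vectors obtained by letting its free entry range over $E$.
Both classes are admissible, since replacing a fixed terminal $p_i$ by the class $D_{\{i\}}$ only adds members of $\calE_0$.
As $k=O(\log N)$, they can be listed in polynomial time.

For a selected line $\lambda$, the slice of $\calE$ along $\lambda$ is $E$.
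The slice of $\calD$ is $D_{Z_\lambda}$, where $Z_\lambda$ is the blocked set of $\lambda$.

\step{4} The class $\calD$ is closable in $\calE$ if and only if one can choose, for each selected line $\lambda$, a feasible set $I_\lambda\supseteq Z_\lambda$ so that the following holds:
\begin{itemize}
\item[(C)] A point that lies on two selected lines $\lambda$ and $\lambda'$ belongs to $I_\lambda$ or to $I_{\lambda'}$.
\end{itemize}

Suppose that $\calD$ is closed under a partition of $\calE$.
Let $r_\lambda$ be the partition of the slice along $\lambda$, and put $I_\lambda:=\{i \colon r_\lambda(p_i)\subseteq\rho_i\}$.
Since $D_{Z_\lambda}$ is closed under $r_\lambda$, we have $Z_\lambda\subseteq I_\lambda$, and no member of $D_{I_\lambda}$ leaves $D_{I_\lambda}$.
Hence $I_\lambda$ is feasible.
If (C) failed at some point, Lemma \ref{lemma:basic}(c) would give a member of $\calE$ with two factors outside $D_P$ and no factor in $D_\emptyset$.
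There is no such member.

Conversely, let the sets $I_\lambda$ be given.
For $t\in P^k$ put $J_t:=J_{t_1}\times\dots\times J_{t_k}$, which is an interval.
For a selected line $\lambda$, let $W_\lambda$ be the product of $\Delta(E)\setminus\Delta(D_P)$ in the free entry and the intervals $J_i$ of the fixed entries.
By (\ref{equ:faces}), $\Delta(\calE)$ is the disjoint union of $\Delta(\calE_0)$, the sets $J_t$, and the sets $W_\lambda$.
The complex $\Delta(\calD)$ consists of $\Delta(\calE_0)$ and the intervals $J_t$ of the blocked points.

Sorting faces by their first factor that lies in $\Delta(D_\emptyset)$, we write $\Delta(\calE_0)$ as the disjoint union of the sets
\[ \bigl(\Delta(E)\setminus\Delta(D_\emptyset)\bigr)^{j-1}\times\Delta(D_\emptyset)\times\Delta(E)^{k-j},\qquad 1\leq j\leq k. \]
These are tileable, because $\emptyset$ is feasible.
So $\Delta(\calD)$ is tileable.
Since $I_\lambda$ is feasible, the union of $W_\lambda$ and the intervals $J_t$ with $t\in\lambda\setminus I_\lambda$ is tileable.
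By (C) these unions are pairwise disjoint, and they contain no interval of a blocked point.
What remains of $\Delta(\calE)\setminus\Delta(\calD)$ is a disjoint union of intervals $J_t$.
Thus $\calD$ is closable.

\step{5} Sets $I_\lambda$ as in Step 4 exist if and only if $\varphi$ is satisfiable.

Suppose that they exist.
Declare a variable false if the set of its line contains $\alpha$, and true otherwise.
In the first case this set contains neither $\beta$ nor $\beta'$.
Since $Z_0$ is infeasible, the set of each clause line omits a port.
Follow the chain from that port.
By (C) the first wire has the port in its set, so it omits its other port, and so on.
At the end of the chain we find that the set of the variable line contains the port of this occurrence.
Hence the literal is true.

Conversely, take a satisfying assignment.
Give a variable line the set $Z\cup\{\alpha\}$ if the variable is false, and $Z\cup\{\beta,\beta'\}$ if it is true.
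In each clause choose a true literal, and give the clause line the set $Z_0$ without the port of this literal.
On the chain of a chosen literal, give each wire its blocked set together with the port nearer to the clause.
On all other chains, use the port nearer to the variable.
All of these sets are feasible, and (C) holds.
\end{proof}

\subsection{From a Pair to a Ball}
\label{section:amplify}

It remains to force $\calD$ to be closed.
For this we construct a pair in which almost all members of a marked set are compelled to leave.

\begin{proposition}
\label{prop:amplify}
For every integer $n\geq0$ there are admissible classes $G'\subseteq G$ with $O(n+1)$ factors, and a nonempty set $V\subseteq G'$, such that:
\begin{enumerate}
\item[(1)] both $G$ and $G'$ have partitions;
\item[(2)] in every partition of $G$, at most $2^{-n}|V|$ members of $V$ fail to leave $G'$.
\end{enumerate}
The classes can be listed in time $2^{O(n+1)}$.
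\end{proposition}

\begin{proof}
Put $F_1:=D_{Z_0}$ and $F_0:=F_1\setminus\{p_\alpha\}$.
Then $F_0$ is closable in $E$ and in $F_1$, while $F_1$ is not closable in $E$.
Let $m:=2|F_0|$ and $B_0:=F_0^m$.
Let $B\subseteq E^m$ and $B_1\subseteq F_1^m$ consist of the vectors with at most one factor outside $F_0$.
The set $\Delta(B)\setminus\Delta(B_0)$ is a disjoint union of $m$ products, each with one factor $\Delta(E)\setminus\Delta(F_0)$ and $m-1$ factors $\Delta(F_0)$.
So $B_0$ is closable in $B$, and similarly in $B_1$.

A \emph{row} is a copy of $E$ in $B$ obtained by fixing $m-1$ factors in $F_0$.
There are $m|F_0|^{m-1}=2|B_0|$ rows.
Each row $\ell$ contains one member $p_\ell$ of $B_1\setminus B_0$, whose free factor is $p_\alpha$, and these members are distinct.

For $n=0$ take $G=G'=V=F_0$.
Given $(G,G',V)$ for $n$, put $\ep:=2^{-n}$ and
\begin{eqnarray*}
G_+&:=&(B_0\times G)\cup(B\times G'),\\
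G'_+&:=&(B_0\times G)\cup(B_1\times G'),\\
V_+&:=&(B_1\setminus B_0)\times V.
\end{eqnarray*}
Both classes are admissible, and have $m$ more factors than $G$.
They have partitions by Lemma \ref{lemma:stair}(a).

Fix a partition of $G_+$.
Call $(b,y)\in B_0\times V$ \emph{idle} if it does not leave $G'$ in the slice $\{b\}\times G$.
By (2), there are at most $\ep|B_0||V|$ idle vectors.

Suppose that $(p_\ell,y)\in V_+$ does not leave $G'_+$.
The slice $\ell\times\{y\}$ is a copy of $E$, so some member of $F_1$ leaves $F_1$ in it.
This member is not $p_\alpha$, so it corresponds to a vector $(b,y)$ with $b\in B_0$.
This vector leaves $B_0$ in the direction of the row $\ell$, and by Lemma \ref{lemma:stair}(b) it is idle.
It cannot do so for two different rows, by Lemma \ref{lemma:basic}(c), since no member of $B$ has two factors outside $F_0$.
Therefore the number of members of $V_+$ that fail to leave $G'_+$ is at most
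\[ \ep|B_0||V|=\tfrac{\ep}{2}|V_+|. \]
The bound on the running time follows from the recursion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $\calD\subseteq\calE$ be given by Proposition \ref{prop:pair}.
Take the least $n$ with $2^n>|\calD|$, so that $n=O(\log N)$, and let $(G,G',V)$ be given by Proposition \ref{prop:amplify}.
Put
\[ X:=(\calD\times G)\cup(\calE\times G'),\qquad \Delta_\varphi:=\Delta(X). \]
The class $X$ is admissible and has $O(\log N)$ coordinates, so all faces of $\Delta_\varphi$ can be listed in polynomial time.
By Lemma \ref{lemma:glue}, $X$ is the class of a compact monovex set.
It does not contain all sign vectors, because $E$ does not.
By Theorem \ref{theorem:ball}, $\Delta_\varphi$ is a constructible PL ball.

If $\varphi$ is satisfiable, then $\calD$ is closable in $\calE$, and $X$ has a partition by Lemma \ref{lemma:stair}(a).

Conversely, fix a partition of $X$.
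For each $d\in\calD$, at most $2^{-n}|V|$ members of $V$ fail to leave $G'$ in the slice $\{d\}\times G$.
Since $2^{-n}|\calD|<1$, some $y\in V$ leaves $G'$ in all of these slices.
By Lemma \ref{lemma:stair}(b), no member of $\calD$ leaves $\calD$ in the slice $\calE\times\{y\}$.
Thus $\calD$ is closable in $\calE$, and $\varphi$ is satisfiable.

This proves NP-hardness.
Membership in NP is the theorem of Noble (1996).
\end{proof}

\end{document}
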